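\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[margin=3cm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Mimo}{\operatorname{\bf Mimo}}
\newcommand{\Mepi}{\operatorname{\bf Mepi}}
\newcommand{\Cok}{\operatorname{\bf Cok}}
\newcommand{\Rot}{\operatorname{\bf Rot}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\modd}{\text{-}\mathrm{mod}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
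\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[AR translations in monomorphism categories by gluing]
{Auslander-Reiten translations in monomorphism categories by gluing linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calC$ be a Hom-finite Krull-Schmidt exact category over a field, with almost split sequences and with enough projective and injective objects. We give a short proof that its monomorphism and epimorphism categories have almost split sequences, and that their Auslander-Reiten translations are given by the Ringel-Schmidmeier formulas. This contains the main theorem of Luo and Zhu. Both assertions follow from gluing two linear forms supplied by the Auslander-Reiten duality of $\calC$ and applying the four lemma. We also show that the assumption on projectives and injectives is necessary.
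\vskip5pt
{\it Key words and phrases.} Monomorphism categories, exact categories, almost split sequences, Auslander-Reiten-Serre duality.

{\it MSC2020: 16G70, 18E10, 18A40.}
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $k$ and write $D=\Hom_k(-,k)$. All exact categories are $k$-linear, Hom-finite and Krull-Schmidt. Subcategories are full and closed under direct summands. The words projective and injective mean $\Ext$-projective and $\Ext$-injective.

\subsection{Background}
The study of pairs consisting of a module and a submodule goes back to Birkhoff \cite{Bi}; see \cite{Kv} for a survey. For an exact category $\calC$, the inflations form the monomorphism category $\calS(\calC)$ and the deflations form the epimorphism category $\calF(\calC)$. Both carry the termwise exact structure. When $\calC$ is the module category of an artin algebra, Ringel and Schmidmeier \cite{RS} proved that $\calS(\calC)$ has almost split sequences and computed its translation as $\Mimo\tau\Cok$. Xiong, Zhang and Zhang \cite{XZZ} extended their formula to chains of submodules. Luo and Zhu extended it to exact subcategories as follows.

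\begin{thm}[{\cite[Theorem A]{LZ}}]\label{thm:LZ}
Suppose that $\calV$ is a dualizing $k$-variety, and that $\calC\subseteq\calV\modd$ is functorially finite, is closed under extensions, and has enough projectives and injectives. Then $\calS(\calC)$ and $\calF(\calC)$ have almost split sequences, with translations
\[
\tau_\calS f\cong\Mimo\tau_\calC(\underline{\Cok f}),\qquad
\tau_\calF g\cong\Cok\Mimo\tau_\calC(\underline g).
\]
\end{thm}

\subsection{Main results}
Our purpose is to give a direct proof of Theorem \ref{thm:LZ}. The proof makes no use of the ambient category $\calV\modd$, so we state the result without it.

\begin{mainthm}\label{thm:A}
Let $\calC$ be an exact category with almost split sequences, enough projectives and enough injectives.
\begin{enumerate}
\item Both $\calS(\calC)$ and $\calF(\calC)$ have almost split sequences.
\item For all objects $f\in\calS(\calC)$ and $g\in\calF(\calC)$ there are isomorphisms
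\[
\tau_\calS f\cong\Mimo\tau_\calC(\underline{\Cok f})\ \text{ in }\overline{\calS(\calC)},\qquad
\tau_\calF g\cong\Cok\Mimo\tau_\calC(\underline g)\ \text{ in }\overline{\calF(\calC)}.
\]
\end{enumerate}
\end{mainthm}

Some comments on the statement and its proof are in order.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item {\bf Notation.} For an inflation $f$, the deflation onto its cokernel is $\Cok f$. Underlining and overlining denote passage to the stable and the costable category. The construction $\Mimo$ turns a morphism into an inflation by adding an injective summand to its target (Section \ref{subsec:mimo}).

\item {\bf Theorem \ref{thm:LZ} is a special case.} For a dualizing $k$-variety $\calV$, the category $\calV\modd$ is Hom-finite abelian and has almost split sequences \cite{AR}. A functorially finite extension-closed subcategory of such a category again has almost split sequences (\cite[Corollary 3.6]{LNP}, extending \cite[Theorem 2.4]{AS}). So the category $\calC$ of Theorem \ref{thm:LZ} satisfies the hypotheses of Theorem \ref{thm:A}. These two facts concern $\calC$ alone, and they are already needed for $\tau_\calC$ to be defined.

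\item {\bf The idea.} An almost split sequence from $Y$ to $X$ can be recognized by a linear form on $\Ext^1(X,Y)$ that satisfies a non-degeneracy condition at each object $Z$. By the four lemma, the objects $Z$ at which the condition holds are closed under extensions. Now every inflation is an extension of some $(0\to B)$ by some $(A=A)$. At these two kinds of objects, the condition is the Auslander-Reiten duality of $\calC$. It only remains to glue two linear forms, and the relation $\overline y\cong\tau_\calC(\underline x)$ between the inflation $y$ of $Y$ and the deflation $x$ of $X$ is what makes this possible.

\item {\bf Comparison with the earlier proof.} In \cite{LZ}, existence is obtained by constructing approximations in the morphism category of $\calV\modd$. The formula is then proved separately. One treats the sporadic almost split sequences by hand, transports the others to the morphism category of $\underline\calC$ and then to $\underline\calC\modd$, computes $D\operatorname{Tr}$ there, and returns through an epivalence. None of these steps is needed here: one argument gives existence and the formula for all objects. Apart from elementary facts on exact categories, the only result quoted in the proof of Theorem \ref{thm:A} is the equivalence between almost split sequences and Auslander-Reiten-Serre duality (Theorem \ref{thm:INP}).

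\item {\bf Sources of the method.} Describing the duality by linear forms is standard \cite{RV,LeZ,INP}. Lemmas \ref{lem:tau}--\ref{lem:unique} are versions of known facts, and we include their proofs. The gluing is modelled on the theorem of Bondal and Kapranov \cite{BK} that a Serre functor can be assembled along a semi-orthogonal decomposition into admissible subcategories. Adjoint functors were used in \cite{GKKP}, in a different way, to transfer almost split sequences to monomorphism categories.
\end{enumerate}

The second theorem of \cite{LZ} follows quickly, with a third power in place of a sixth.

\begin{mainthm}\label{thm:B}
Let $\calC$ be a Frobenius category whose stable category is $d$-Calabi-Yau, and let $\la1\ra$ be the suspension of $\overline{\calS(\calC)}$. Then $\tau_\calS^3f\cong f\la 3d-2\ra$, and hence $\tau_\calS^6f\cong f\la 6d-4\ra$, for all objects $f$ of $\overline{\calS(\calC)}$.
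\end{mainthm}

The introduction of \cite{LZ} leaves open whether $\calS(\calC)$ has almost split sequences when $\calC$ lacks projectives or injectives, for instance when $\calC=\coh\mathbb P^1$. The answer is negative.

\begin{mainthm}\label{thm:C}
Let $\calC$ be an $\Ext$-finite exact category with almost split sequences. Then $\calS(\calC)$ has almost split sequences if and only if $\calC$ has enough projectives and enough injectives.
\end{mainthm}

\subsection{Outline of the paper}
Section 2 treats linear forms on $\Ext^1$ in an arbitrary exact category. Section 3 glues such forms in the category of conflations, and Section 4 deduces Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections 5 and 6.

\section{Almost split sequences and linear forms}

\subsection{Auslander-Reiten-Serre duality}
Let $\calB$ be an exact category; our reference for these is \cite{Bu}. For $\xi\in\Ext^1(X,Y)$, we write $\xi\varphi$ for the pullback along $\varphi:X'\to X$ and $\psi\xi$ for the pushout along $\psi:Y\to Y'$. These products are associative, and exact functors preserve them. A conflation with class $\delta$ induces six-term exact sequences in $\Hom$ and $\Ext^1$, whose connecting maps are the products with $\delta$. We also use the following rule:
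\begin{equation}\label{eq:morph}
\text{if $(a,b,c)$ is a morphism between conflations with classes $\delta$ and $\delta'$, then $a\delta=\delta'c$.}
\end{equation}
The stable category $\underline\calB$ is the quotient by the morphisms $\varphi$ with $\xi\varphi=0$ for all $\xi$. The costable category $\overline\calB$ is the quotient by the morphisms $\psi$ with $\psi\xi=0$ for all $\xi$.

A conflation is {\bf almost split} if its end terms are indecomposable, its inflation is left almost split, and its deflation is right almost split. Both maps are then minimal. We say that $\calB$ {\bf has almost split sequences} if one ends at each indecomposable non-projective object and one starts at each indecomposable non-injective object.

\begin{thm}[{\cite[Theorem 3.6]{INP}}]\label{thm:INP}
Assume that $\calB$ is $\Ext$-finite. Then $\calB$ has almost split sequences if and only if there are an equivalence $\tau:\underline\calB\to\overline\calB$ and binatural isomorphisms
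\[
\eta_{A,B}:\Hom_{\underline\calB}(A,B)\longrightarrow D\Ext^1(B,\tau A).
\]
\end{thm}

The functor $\tau=\tau_\calB$ is the Auslander-Reiten translation. Put $t_A=\eta_{A,A}(1_A)$, a linear form on $\Ext^1(A,\tau A)$. For $f:A\to B$ and $\theta\in\Ext^1(B,\tau A)$, naturality in the two variables gives
\begin{equation}\label{eq:trace}
t_A(\theta f)=\eta_{A,B}(\underline f)(\theta)=t_B(\tau(\underline f)\theta).
\end{equation}

\subsection{Dual pairs}

\begin{defn}\label{defn:dual}
Let $X,Y\in\calB$ and let $t:\Ext^1(X,Y)\to k$ be a linear form. We say that $t$ {\bf detects} an object $Z$ if both maps
\begin{align*}
\alpha_Z&:\Ext^1(Z,Y)\to D\Hom(X,Z),&\alpha_Z(\xi)(\varphi)&=t(\xi\varphi),\\
\beta_Z&:\Ext^1(X,Z)\to D\Hom(Z,Y),&\beta_Z(\xi)(\psi)&=t(\psi\xi)
\end{align*}
are injective. If $t$ detects every object, we call $(X,Y)$ a {\bf dual pair} with form $t$.
\end{defn}

Passing to $\calB^{\rm op}$ exchanges $X$ with $Y$ and $\alpha$ with $\beta$. Since $\calB$ is Hom-finite, $\beta_Z$ is injective if and only if its transpose
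\[
\beta_Z^*:\Hom(Z,Y)\to D\Ext^1(X,Z),\qquad \psi\mapsto t(\psi\,-),
\]
is surjective.

\begin{lem}\label{lem:tau}
Let $(\tau,\eta)$ be as in Theorem \ref{thm:INP}, and let $u:Y\to\tau A$ be an isomorphism in $\overline\calB$. Then $(A,Y)$ is a dual pair with form $t_A(u\,-)$.
\end{lem}

\begin{proof}
Pushouts depend only on classes in $\overline\calB$, so we may assume that $Y=\tau A$ and $u=1$. By \eqref{eq:trace}, $\alpha_Z$ is the transpose of the surjection $\Hom(A,Z)\to D\Ext^1(Z,\tau A)$ given by $\eta_{A,Z}$. Hence it is injective. Now let $0\ne\xi\in\Ext^1(A,Z)$ and choose an isomorphism $v:Z\to\tau B$ in $\overline\calB$. Then $v\xi\neq0$. By what we have just proved, applied to $B$, there is $f:B\to A$ with $t_B(v\xi f)\ne0$. By \eqref{eq:trace} this number is $t_A(\tau(\underline f)v\xi)$, so $\beta_Z(\xi)\ne0$.
\end{proof}

\begin{lem}\label{lem:ass}
Let $(X,Y)$ be a dual pair. If $X$ is indecomposable and not projective, then $Y=Y'\oplus J$ with $J$ injective, and there is an almost split sequence $Y'\to E\to X$. Dually, if $Y$ is indecomposable and not injective, then an almost split sequence starts at $Y$.
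\end{lem}

\begin{proof}
Some $\Ext^1(X,Z)$ is non-zero and $\beta_Z$ is injective, so $\Ext^1(X,Y)\ne0$. The map $\alpha_X$ embeds this right $\End(X)$-module in $D\End(X)$, which has simple socle because $\End(X)$ is local. Thus the module $\Ext^1(X,Y)$ is indecomposable, and so $Y=Y'\oplus J$ with $Y'$ indecomposable and $\Ext^1(X,J)=0$. Each $\alpha_Z$ then vanishes on $\Ext^1(Z,J)$, so $J$ is injective. As $\Ext^1(X,Y')=\Ext^1(X,Y)$, the pair $(X,Y')$ is dual with the same form $t$.

The radicals of $\End(X)$ and $\End(Y')$ are nilpotent, so some non-zero $\xi\in\Ext^1(X,Y')$ is annihilated by both. Let $\varphi:Z\to X$ be a non-retraction. For every $\varphi':X\to Z$, the endomorphism $\varphi\varphi'$ lies in the radical, so $t(\xi\varphi\varphi')=0$. Since $\alpha_Z$ is injective, $\xi\varphi=0$. This means that $\varphi$ factors through the deflation of $\xi$. In the same way, the injectivity of $\beta_Z$ shows that every non-section $Y'\to Z$ factors through the inflation of $\xi$. Hence $\xi$ is almost split.
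\end{proof}

\begin{lem}\label{lem:unique}
If $(X,Y)$ and $(X,Y')$ are dual pairs, then $Y\cong Y'$ in $\overline\calB$.
\end{lem}

\begin{proof}
Let $t$ and $t'$ be their forms. The surjectivity of the maps $\beta^*$ gives $g:Y\to Y'$ and $h:Y'\to Y$ with $t=t'(g\,-)$ and $t'=t(h\,-)$. Hence $t((1-hg)\xi\varphi)=0$ for all $\xi\in\Ext^1(Z,Y)$ and $\varphi:X\to Z$. Since $\alpha_Z$ is injective, $(1-hg)\xi=0$. So $hg=1$ in $\overline\calB$, and $gh=1$ by symmetry.
\end{proof}

The next lemma reduces the verification of Definition \ref{defn:dual} to a small class of objects.

\begin{lem}\label{lem:four}
Let $Z'\to Z\to Z''$ be a conflation. If a linear form $t$ on $\Ext^1(X,Y)$ detects $Z'$ and $Z''$, then it detects $Z$.
\end{lem}

\begin{proof}
The conflation gives a diagram with exact rows
\[
\xymatrix{
\Hom(Z',Y)\ar[r]\ar[d]^{\beta^*_{Z'}}&\Ext^1(Z'',Y)\ar[r]\ar[d]^{\alpha_{Z''}}&\Ext^1(Z,Y)\ar[r]\ar[d]^{\alpha_Z}&\Ext^1(Z',Y)\ar[d]^{\alpha_{Z'}}\\
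D\Ext^1(X,Z')\ar[r]&D\Hom(X,Z'')\ar[r]&D\Hom(X,Z)\ar[r]&D\Hom(X,Z').
}
\]
Every vertical map has the form $a\mapsto t(a\,-)$, so the squares commute by associativity. The first vertical map is surjective, and the second and fourth are injective. By the four lemma, $\alpha_Z$ is injective. The same argument in $\calB^{\rm op}$ shows that $\beta_Z$ is injective.
\end{proof}

\section{Dual pairs in the category of conflations}

\subsection{The category of conflations}
Let $\calC$ be an exact category. The conflations $Z=(Z_0\to Z_1\to Z_2)$ of $\calC$ are the objects of a category $\Conf(\calC)$, which is exact for the termwise structure \cite[Exercise 3.9]{Bu}. It is Hom-finite and its idempotents split, so it is Krull-Schmidt. By the $3\times3$ lemma \cite[Corollary 3.6]{Bu}, keeping only the inflation or only the deflation gives equivalences of exact categories
\begin{equation}\label{eq:equiv}
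\calS(\calC)\xleftarrow{\ \sim\ }\Conf(\calC)\xrightarrow{\ \sim\ }\calF(\calC).
\end{equation}
For a morphism or an extension $\xi$ in $\Conf(\calC)$, we write $\xi_0,\xi_1,\xi_2$ for its components in $\calC$.

Define exact functors $L,R:\calC\to\Conf(\calC)$ by
\[
LA=(A\xrightarrow{1}A\to0),\qquad RA=(0\to A\xrightarrow{1}A).
\]
Every object $Z$ is the middle term of a conflation
\begin{equation}\label{eq:LR}
LZ_0\longrightarrow Z\longrightarrow RZ_2,
\end{equation}
whose three components are $LZ_0$, $Z$ and $RZ_2$ themselves.

\begin{lem}\label{lem:adj}
Let $H$ stand for $\Hom$ or $\Ext^1$. For $A\in\calC$ and $Z\in\Conf(\calC)$, the following maps are isomorphisms:
\begin{align*}
H(LA,Z)&\to H(A,Z_0),\ \ \xi\mapsto\xi_0;& H(Z,LA)&\to H(Z_1,A),\ \ \xi\mapsto\xi_1;\\
H(RA,Z)&\to H(A,Z_1),\ \ \xi\mapsto\xi_1;& H(Z,RA)&\to H(Z_2,A),\ \ \xi\mapsto\xi_2.
\end{align*}
\end{lem}

\begin{proof}
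For $H=\Hom$, the indicated component can be chosen freely and determines the other two. So we have a chain of adjoint exact functors
\[
(-)_2\dashv R\dashv(-)_1\dashv L\dashv(-)_0.
\]
Let $F\dashv G$ be any adjoint pair of exact functors, with unit $\iota$ and counit $\varepsilon$. Then $\xi\mapsto G(\xi)\iota_M$ and $\zeta\mapsto\varepsilon_NF(\zeta)$ are inverse bijections between $\Ext^1(FM,N)$ and $\Ext^1(M,GN)$. Indeed, \eqref{eq:morph} and the triangle identities give
\[
\varepsilon_N\,FG(\xi)\,F(\iota_M)=\xi\,\varepsilon_{FM}F(\iota_M)=\xi,\qquad
G(\varepsilon_N)\,GF(\zeta)\,\iota_M=G(\varepsilon_N)\iota_{GN}\,\zeta=\zeta.
\]
In each of our four adjunctions the unit or the counit is the identity, and the corresponding bijection is the map in the statement.
\end{proof}

By \eqref{eq:LR} and Lemma \ref{lem:adj}, if $\calC$ is $\Ext$-finite then so is $\Conf(\calC)$.

\subsection{Gluing two linear forms}
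From now on, $x:X_1\to X_2$ denotes the deflation of a conflation $X$, and $y:Y_0\to Y_1$ denotes the inflation of a conflation $Y$.

\begin{prop}\label{prop:glue}
Let $X,Y\in\Conf(\calC)$. Suppose that $(X_1,Y_0)$ and $(X_2,Y_1)$ are dual pairs in $\calC$, with forms $s$ and $s'$ satisfying
\begin{equation}\label{eq:compat}
s(\theta x)=s'(y\theta)\qquad\text{for all }\theta\in\Ext^1(X_2,Y_0).
\end{equation}
Then $(X,Y)$ is a dual pair in $\Conf(\calC)$.
\end{prop}

\begin{proof}
{\it Step 1: construction of the form.} Let $y':Y_1\to Y_2$ be the deflation of $Y$. Consider the morphisms
\[
\lambda=(1,y,0):LY_0\to Y,\qquad \rho=(0,1,y'):RY_1\to Y,\qquad \nu=(0,1,0):RY_0\to LY_0.
\]
The sequence
\[
RY_0\xrightarrow{\left[\begin{smallmatrix}\nu\\-Ry\end{smallmatrix}\right]}LY_0\oplus RY_1\xrightarrow{[\lambda,\ \rho]}Y
\]
is a conflation: its components $0$ and $1$ are split exact, and its component $2$ is $Y$ up to a sign. So we get an exact sequence
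\[
\Ext^1(X,RY_0)\longrightarrow\Ext^1(X,LY_0)\oplus\Ext^1(X,RY_1)\longrightarrow\Ext^1(X,Y).
\]
On the middle term, consider the linear form $(a,b)\mapsto s(a_1)+s'(b_2)$. Its value on the image of $\zeta\in\Ext^1(X,RY_0)$ is $s(\zeta_1)-s'(y\zeta_2)$. The deflations of the three terms of $\zeta$ form a morphism from $\zeta_1$ to $\zeta_2$ with end maps $1_{Y_0}$ and $x$. Hence $\zeta_1=\zeta_2x$ by \eqref{eq:morph}, and the value is zero by \eqref{eq:compat}. The form therefore descends to a subspace of $\Ext^1(X,Y)$. Extend it in any way to a linear form $t$ on $\Ext^1(X,Y)$. Then
\[
t(\lambda a)=s(a_1)\ \text{ for }a\in\Ext^1(X,LY_0),\qquad
t(\rho b)=s'(b_2)\ \text{ for }b\in\Ext^1(X,RY_1).
\]

{\it Step 2: $t$ detects $LA$ and $RA$ for every $A\in\calC$.} Let $(\psi,\varphi)$ belong to
\[
\Ext^1(LA,Y)\times\Hom(X,LA)\quad\text{or to}\quad\Hom(LA,Y)\times\Ext^1(X,LA).
\]
By Lemma \ref{lem:adj} we have $\psi=\lambda L(\psi_0)$, because both sides have component $\psi_0$ in degree $0$. Hence
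\[
t(\psi\varphi)=t\bigl(\lambda\,L(\psi_0)\varphi\bigr)=s(\psi_0\varphi_1).
\]
So Lemma \ref{lem:adj} identifies the maps $\alpha_{LA},\beta_{LA}$ of $t$ with the maps $\alpha_A,\beta_A$ of $s$, which are injective. With $RA$ in place of $LA$, we have $\psi=\rho R(\psi_1)$ and $t(\psi\varphi)=s'(\psi_1\varphi_2)$. This identifies $\alpha_{RA},\beta_{RA}$ with the maps $\alpha_A,\beta_A$ of $s'$.

{\it Step 3.} By \eqref{eq:LR} and Lemma \ref{lem:four}, $t$ detects every object.
\end{proof}

\section{The formula for the translation}

In this section $\calC$ satisfies the hypotheses of Theorem \ref{thm:A}. It is $\Ext$-finite, since it is Hom-finite with enough projectives. We fix $(\tau,\eta)$ as in Theorem \ref{thm:INP}. For a category $\calB$, we write $\calH(\calB)$ for its category of morphisms.

\subsection{The constructions $\Mimo$ and $\Mepi$}\label{subsec:mimo}
Let $w:A\to B$ be a morphism of $\calC$. Choose an inflation $e:A\to I$ with $I$ injective and a deflation $p:P\to B$ with $P$ projective. Following \cite{RS} and \cite[Section 5]{LZ}, put
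\[
\Mimo w=\left[\begin{smallmatrix}w\\e\end{smallmatrix}\right]:A\to B\oplus I,\qquad
\Mepi w=[w,\ p]:A\oplus P\to B.
\]
These are an inflation and a deflation, by \cite[Proposition 2.12]{Bu} and its dual. Since $I\cong0$ in $\overline\calC$ and $P\cong0$ in $\underline\calC$, we have
\begin{equation}\label{eq:mimo}
\overline{\Mimo w}\cong\overline w\ \text{ in }\calH(\overline\calC),\qquad
\underline{\Mepi w}\cong\underline w\ \text{ in }\calH(\underline\calC).
\end{equation}
For a morphism of $\overline\calC$, we apply $\Mimo$ to any representative. The proof below works for all choices, so we need not know in advance that the result is independent of them.

\subsection{Proof of Theorem \ref{thm:A}}
By \eqref{eq:equiv} we may work in $\Conf(\calC)$. Call conflations $X$ and $Y$ {\bf matched} if $\overline y\cong\tau(\underline x)$ in $\calH(\overline\calC)$.

We claim that if $X$ and $Y$ are matched, then $(X,Y)$ is a dual pair. Choose isomorphisms $u:Y_0\to\tau X_1$ and $v:Y_1\to\tau X_2$ in $\overline\calC$ with $\tau(\underline x)u=v\overline y$. By Lemma \ref{lem:tau}, $(X_1,Y_0)$ and $(X_2,Y_1)$ are dual pairs with forms $s=t_{X_1}(u\,-)$ and $s'=t_{X_2}(v\,-)$. For $\theta\in\Ext^1(X_2,Y_0)$, equation \eqref{eq:trace} gives
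\[
s(\theta x)=t_{X_1}(u\theta x)=t_{X_2}(\tau(\underline x)u\theta)=t_{X_2}(vy\theta)=s'(y\theta).
\]
The claim now follows from Proposition \ref{prop:glue}.

(1) By \eqref{eq:mimo}, every $X$ is matched with the conflation $Y$ whose inflation is $\Mimo\tau(\underline x)$. Conversely, let $Y$ be given. Since $\tau$ is an equivalence, $\overline y\cong\tau(\underline w)$ for some morphism $w$, and the conflation $X$ with deflation $\Mepi w$ is matched with $Y$. So every object occurs as the first member of a dual pair, and also as the second member of one. By Lemma \ref{lem:ass}, $\Conf(\calC)$ has almost split sequences.

(2) By (1) and Theorem \ref{thm:INP}, $\Conf(\calC)$ has a translation $\tau_{\Conf}$. Given $X$, let $Y$ be the conflation with inflation $y=\Mimo\tau(\underline x)$. Then $(X,Y)$ is a dual pair by the claim, and $(X,\tau_{\Conf}X)$ is one by Lemma \ref{lem:tau}. Lemma \ref{lem:unique} gives $\tau_{\Conf}X\cong Y$ in the costable category. If $f$ is the inflation of $X$, then $x=\Cok f$, and the two equivalences \eqref{eq:equiv} turn this isomorphism into
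\[
\tau_\calS f\cong y=\Mimo\tau(\underline{\Cok f}),\qquad
\tau_\calF x\cong\Cok y=\Cok\Mimo\tau(\underline x).
\]
These are the required formulas. \qed

\medskip
The independence of choices, which is proved by a direct computation in \cite{RS,LZ}, is a by-product.

\begin{cor}\label{cor:reflect}
Let $f$ and $f'$ be inflations with $\overline f\cong\overline{f'}$ in $\calH(\overline\calC)$. Then $f\cong f'$ in $\overline{\calS(\calC)}$. In particular, the isomorphism class of $\Mimo w$ in $\overline{\calS(\calC)}$ depends only on that of $\overline w$.
\end{cor}

\begin{proof}
The conflations of $f$ and $f'$ are matched with one and the same $X$. Apply Lemma \ref{lem:unique}.
\end{proof}

\section{Stably Calabi-Yau Frobenius categories}

Let $\calC$ be a Frobenius category. Then $\underline\calC=\overline\calC$ is triangulated with suspension $[1]$, and conflations induce triangles \cite{Ha}. The category $\calS(\calC)$ is Frobenius too \cite[Lemma 2.1]{Ch}. The $d$-Calabi-Yau condition says that $[d]$ is a Serre functor of $\overline\calC$. Equivalently, we may take $\tau=[d-1]$ in Theorem \ref{thm:INP}. So Theorem \ref{thm:A} applies. The use of rotations below follows \cite[Section 6]{RS} and \cite[Section 7]{LZ}.

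\begin{proof}[Proof of Theorem \ref{thm:B}]
If $J$ is injective in $\Conf(\calC)$, then $J_0$ and $J_1$ are injective by Lemma \ref{lem:adj}. Hence $f\mapsto\overline f$ is a functor $\overline{\calS(\calC)}\to\calH(\overline\calC)$. Moreover, a conflation $f\to j\to f\la1\ra$ in $\calS(\calC)$ with $j$ injective is a diagram of the kind that defines $\overline f[1]$. Therefore
\[
\overline{f\la n\ra}\cong\overline f[n]\qquad\text{for all }n\in\mathbb Z.
\]

For a morphism $w$ of $\overline\calC$, let $\Rot w$ be the second morphism of a triangle starting with $w$. This is a well-defined operation on the isomorphism classes of $\calH(\overline\calC)$. The rotation axiom gives $\Rot^3w\cong-w[1]\cong w[1]$. So $\Rot$ is a bijection whose cube is $[1]$. Since $\overline{\Cok f}\cong\Rot\overline f$, Theorem \ref{thm:A} and \eqref{eq:mimo} yield
\[
\overline{\tau_\calS f}\cong(\Rot\overline f)[d-1]\cong\Rot^{3d-2}\overline f.
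\]
Applying this three times, we get $\overline{\tau_\calS^3f}\cong\overline f[3d-2]\cong\overline{f\la3d-2\ra}$. Corollary \ref{cor:reflect} completes the proof.
\end{proof}

\section{Necessity of projectives and injectives}

\begin{proof}[Proof of Theorem \ref{thm:C}]
One implication is Theorem \ref{thm:A}. For the other, suppose that $\Conf(\calC)\simeq\calS(\calC)$ has almost split sequences. This assumption is self-dual, so it suffices to find an inflation from each indecomposable non-injective object $B\in\calC$ to an injective object.

Let $\delta\in\Ext^1(A,B)$ be almost split. By Theorem \ref{thm:INP} and Lemma \ref{lem:tau}, there is a dual pair $(LA,Y)$ in $\Conf(\calC)$. For every $C\in\calC$ we have $\Hom(LA,RC)=0$. The injectivity of $\alpha_{RC}$ then gives $\Ext^1(C,Y_1)\cong\Ext^1(RC,Y)=0$. So $Y_1$ is injective.

Since $L\delta\neq0$ and $\beta_{LB}$ is injective, there is $\psi:LB\to Y$ with $\psi\,L\delta\ne0$. By Lemma \ref{lem:adj}, $\psi_0\delta\ne0$. Thus $\psi_0:B\to Y_0$ does not factor through the inflation of $\delta$, and so it is a section. As idempotents split, it is an inflation. Hence $y\psi_0:B\to Y_1$ is an inflation into an injective object.
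\end{proof}

\begin{exm}
In $\coh\mathbb P^1$, Serre duality gives $\Ext^1(B,A(-2))\cong D\Hom(A,B)$, so this category has almost split sequences. It has no non-zero injective object, because $\Ext^1(A(2),A)\cong D\End(A)$. By Theorem \ref{thm:C}, the category $\calS(\coh\mathbb P^1)$ does not have almost split sequences.
\end{exm}

\end{document}
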